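\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Depth Lower Bounds for Parallel Batch-Dynamic Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many rounds of parallel memory accesses a connectivity query needs in a dynamic graph. The classical cell-probe lower bounds count probes. They leave open whether a parallel machine could issue the probes in a few rounds.

We show that it cannot when updates are fast. Let $\Lambda=\lg(1+n/k)$, and suppose that batches of $k$ updates cost $U$ probes per edge, where $U\le c\lg n/\lg\lg n$ for a small constant $c$. Then a single query needs $\Omega(\Lambda/\lg(2+U/\Lambda))$ rounds, even in a forest and even if it may read $n^{1-\eps}$ cells. This is tight for forests once $U$ exceeds a constant times $\Lambda$. In particular, every data structure with the $O(k\lg(1+n/k))$ update work of batch-parallel Euler tour trees has query depth $\Omega(\lg n/\lg\lg n)$. For the same range of $U$, we show that the optimal $\Omega(\lg n/\lg(2+U))$ query bound for union-find also holds for rounds. The bounds are unconditional and allow randomization.
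\end{abstract}

\section{Introduction}

The \defn{dynamic connectivity problem} is to maintain an $n$-vertex undirected graph under edge insertions and deletions, and to report whether two given vertices are connected. Its sequential complexity is known up to $\lg\lg n$ factors: $\Omega(\lg n)$ time per operation is necessary~\cite{PD06}, and $O(\lg n(\lg\lg n)^2)$ expected amortized time suffices~\cite{HHKPT}.

In the \defn{batch-dynamic} version, updates arrive $k$ at a time and are processed in parallel. Batching makes updates cheaper. For forests, a batch takes $O(k\lg(1+n/k))$ expected work~\cite{TDB19,AABDW20}. For general graphs, Acar, Anderson, Blelloch and Dhulipala~\cite{AABD19} achieve this up to a further $O(\lg n)$ factor, amortized. They ask whether batch-dynamic connectivity has non-trivial lower bounds.

In these algorithms a query still climbs a tree one pointer at a time, in $O(\lg n)$ depth. The known lower bounds do not explain why. They show that a query must read cells written at many different time scales, but they say nothing about the order of the reads. They are consistent with a query that makes $O(\lg n)$ probes in two rounds. This raises two questions.
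\begin{enumerate}[leftmargin=*]
\item \emph{Can many processors reduce the depth of a connectivity query without making updates more expensive?}
\item \emph{How much update work can batching save, if queries must have low depth?}
\end{enumerate}

We address both questions in the cell-probe model, with probes grouped into parallel rounds. Section~\ref{sec:prelims} gives the precise conventions. Our main result is the following trade-off.

\begin{theorem}\label{thm:batch}
For every $\eps\in(0,1)$ there is a $c>0$ such that the following holds for all large $n$ and all $1\le k\le n/2$. Let $\Lambda=\lg(1+n/k)$. Suppose that a data structure for connectivity in $n$-vertex forests processes batches of $k$ insertions or deletions with $U$ expected amortized probes per edge, where $1\le U\le c\lg n/\lg\lg n$. Suppose that it answers a single query in $t$ rounds, with $n^{1-\eps}$ probes and error probability $n^{-\eps}$. Then
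\begin{enumerate}[label=(\alph*)]
\item $t\ge c\Lambda/\lg(2+U/\Lambda)$, and
\item if $U\le c\Lambda$, then $t\ge c\Lambda\cdot 2^{c\Lambda/U}$.
\end{enumerate}
\end{theorem}

Once $U$ exceeds a constant times $\Lambda$, bound (a) is attained by a query that makes $O(1)$ probes per round (Theorem~\ref{thm:upper}). So in this range, $n^{1-\eps}$ processors are asymptotically no better than one.

\begin{corollary}\label{cor:main}
Consider parallel batch-dynamic connectivity algorithms whose queries do at most $n^{1-\eps}$ work and are correct with high probability.
\begin{enumerate}[label=(\alph*)]
\item If the expected amortized work is $O(k\lg(1+n/k))$ for every batch size $k$, then a single query has depth $\Omega(\lg n/\lg\lg n)$.
\item If a query has polylogarithmic depth, then for every $k\le n/2$ the amortized work per batch is $\Omega(k\lg(1+n/k)/\lg\lg n)$.
\end{enumerate}
\end{corollary}

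Thus both the update work and the query depth of batch-parallel Euler tour trees~\cite{TDB19} are within $O(\lg\lg n)$ of optimal, each given the other.

We first present the method on union-find, where it is simpler and involves no batches. If a union takes $U$ time, then the optimal sequential query time is $\Theta(\lg n/\lg(2+U))$~\cite{Blum86,Smid90,FS89,ABR99,KST02}. We show that this many \emph{rounds} are needed.

\begin{theorem}\label{thm:uf}
For every $\eps\in(0,1)$ there is a $c>0$ such that the following holds for all large $n$. Suppose that a union-find structure on $n$ elements spends at most $U$ expected probes on each union, where $1\le U\le c\lg n/\lg\lg n$. If it answers a same-set query in $t$ rounds, with $n^{1-\eps}$ probes and error probability $n^{-\eps}$, then $t\ge c\lg n/\lg(2+U)$.
\end{theorem}

For example, no structure with constant-time unions can improve asymptotically on the $O(\lg n)$ query depth of union by rank.

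\myparagraph{Scope}
We fall short of a depth lower bound for all polylogarithmic update times. The condition $U\le c\lg n/\lg\lg n$ covers the union-find trade-off up to a constant fraction of its balanced point. For fully dynamic forests, the work bound of~\cite{TDB19} meets it only when $k\ge n^{1-O(1/\lg\lg n)}$. It does not cover the general-graph algorithm of~\cite{AABD19}, or structures that spend $\Theta(\lg n)$ time on every edge.

\subsection{Technical Overview}

As in the chronogram method~\cite{FS89}, we divide the updates into $L$ epochs. Each epoch installs random permutations, and a query must evaluate a composition of one permutation from each epoch. This resembles pointer jumping among $L$ players, which takes about $L$ rounds.

The obstacle is that epochs are not independent players. An epoch reads what earlier epochs wrote, and can tailor its own encoding to it. The usual remedy is to study one epoch and reveal everything written after it. That shows that the query must visit the epoch. It cannot show that one epoch is visited before another, because the later permutation has been given away.

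\myparagraph{Decoupling the epochs}
Our main tool is a public random variable that makes all the epochs independent players at once, while revealing little about each (Section~\ref{sec:decouple}). Publishing just the cells that pass between epochs reveals too much, since each address may disclose $\lg n$ bits about its reader. Instead, we publish the memory changes of every epoch with entries erased at random, except that an entry needed by a later epoch is never erased. The needed entries are hidden among those that survived by chance. A reader then loses only $O(\lg L+\lg\lg n)$ bits per probe.

\myparagraph{Pointer jumping with little entropy}
After decoupling, each permutation may have lost a constant fraction of its entropy. Each step of the usual round-elimination argument then fails with constant probability, and we cannot afford a union bound over the rounds. We show that these failures can be identified before the protocol starts, and that each saves at most one round (Section~\ref{sec:jump}).

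\myparagraph{Handling batches and amortization}
For Theorem~\ref{thm:batch} we use the grid of permutations of P\u{a}tra\c{s}cu and Demaine~\cite{PD06}, stopped at a random time. Averaging over that time shows that a typical epoch shares few cells with later ones (Section~\ref{sec:batch}).

\section{Preliminaries}\label{sec:prelims}

\myparagraph{Model}
We use the cell-probe model~\cite{Yao81}. Cells and addresses have $w=\Theta(\lg n)$ bits, and all state between operations is kept in memory. A \defn{probe} reads a cell and may then overwrite it. Computation, a shared random string, and initialization of the empty structure are free. Updates may be fully adaptive.

A query proceeds in \defn{rounds}. In each round it names a set of addresses, as a function of everything it has seen, and receives their contents. We say that queries take $t\ge1$ rounds, $n^{1-\eps}$ probes and error probability $n^{-\eps}$ if, for every fixed sequence of updates followed by one query,
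\begin{itemize}[leftmargin=*]
\item the query halts within $t$ rounds and $n^{1-\eps}$ probes with probability at least $9/10$, and
\item the answer is wrong with probability at most $n^{-\eps}$.
\end{itemize}
Bounds in expectation give the first condition by Markov's inequality, after adjusting constants. A CRCW PRAM or fork-join computation of depth $t$ and work $W$ can be simulated with $O(t)$ rounds and $O(W)$ probes, so our bounds hold in those models.

The \defn{expected amortized} cost is $U$ if every fixed sequence of $N$ edge updates, starting from the empty graph, takes at most $UN$ probes in expectation.

In \defn{union-find}, each set has a leader. The operation $\textsc{Union}(a,b)$ takes the leaders of two different sets, merges the sets, and makes $b$ the leader. A structure that chooses its own roots supports this interface with $O(1)$ overhead, by storing the root with the leader.

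\myparagraph{Notation}
Logarithms are binary. We write $H$ for entropy, $I$ for mutual information, and $Y_{-j}$ for $(Y_i)_{i\ne j}$. Throughout,
\[
\delta=\eps/13,\qquad G=\lceil 2n^{6\delta}\rceil .
\]
Constants may depend on $\eps$ and on $w/\lg n$, and $n$ is sufficiently large.

\myparagraph{Useful Lemmas}
We use two standard facts, proved in Appendix~\ref{sec:proofs}.

\begin{lemma}\label{lem:ratio}
Let $X$ and $Z$ be discrete random variables. Let $\mu_z$ be the distribution of $X$ given $Z=z$, and let $\nu_z$ be any distribution. Put $\lambda=\mu_Z(X)/\nu_Z(X)$. Then
\begin{enumerate}[label=(\alph*)]
\item $\Pr[\lambda\le 1/K]\le 1/K$ for all $K>0$, and
\item $\Pr[\lambda\ge K]\le 2\,\E[\lg\lambda]/\lg K$ for all $K\ge 8$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:var}
Let $Y=(Y_1,\dots,Y_L)$ and $P$ be discrete random variables, with $Y_j$ independent of $Y_{-j}$. For each $y_{-j}$, let $Q(\cdot\mid y_{-j})$ be a nonnegative function of total mass at most $1$. Then
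\[
I(Y_j;P)\le \E\lg\frac{\Pr[P\mid Y]}{Q(P\mid Y_{-j})}.
\]
\end{lemma}

\section{Decoupling the Epochs}\label{sec:decouple}

This section applies to any deterministic data structure. Starting from a fixed memory state, run $L$ \defn{epochs} in order. The updates of epoch $j$ are determined by an input $Y_j$, and $Y_1,\dots,Y_L$ are independent.

The \defn{footprint} $F_j$ maps each address probed in epoch $j$ to its content at the end of that epoch. It maps all other addresses to $\bot$. Let $m_j$ be the expected number of addresses probed in epoch $j$. Let $r_j$ be the expected number of these that are probed again in a later epoch.

\begin{lemma}[Decoupling]\label{lem:decouple}
There is a random variable $P$ such that
\begin{enumerate}[label=(\roman*)]
\item $Y_1,\dots,Y_L$ are independent given any value of $P$,
\item $F_j$ is a function of $Y_j$ and $P$, and
\item $I(Y_j;P)\le m_j\bigl(\lg(w(L+1))+4\bigr)+2wr_j+2$.
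\end{enumerate}
\end{lemma}

\begin{proof}
View the footprints as a table, with entry $F_j(x)$ in position $(j,x)$. When epoch $j$ first probes $x$, the content of $x$ can be found as follows. \defn{Inspect} the positions $(j-1,x),(j-2,x),\dots$ until one holds a word. If none does, use the starting memory. Each position $(i,x)$ is inspected at most once in the whole execution, namely by the first epoch after $i$ that probes $x$.

Let $p=1/w$ and $\eta=1/(L+1)$. We obtain $P$ from the table by erasing entries. Inspected entries are always kept. Independently for each other position, a word is kept with probability $p$, and a $\bot$ is kept with probability $1-\eta$. Erased entries are replaced by the symbol $?$.

\myparagraph{The likelihood factors}
Let $\pi$ be any table of words, $\bot$'s and $?$'s, with rows $\pi_j$. We \defn{replay} epoch $j$ on input $y_j$ by running it with all its inspections made in $\pi$. The replay fails if it inspects a $?$ or does not halt. Otherwise it produces a footprint $F$, after inspecting $a$ words and $e$ copies of $\bot$. Define
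\[
\phi_j(y_j,\pi)=\chi(\pi_j\mid F)\;p^{-a}(1-\eta)^{-e},
\]
and $\phi_j(y_j,\pi)=0$ if the replay fails. Here $\chi(\pi_j\mid F)$ is the probability of obtaining $\pi_j$ from $F$ when \emph{every} entry is subject to random erasure. We claim that
\begin{equation}\label{eq:factor}
\Pr[P=\pi\mid Y=y]=\prod_{j=1}^L\phi_j(y_j,\pi).
\end{equation}

Call $(y,\pi)$ \emph{faithful} if, for every $j$, the replay of epoch $j$ succeeds and equals its real execution on $y$, and $\pi_j$ agrees with $F_j$ outside the erased positions. If the left side of~\eqref{eq:factor} is positive, the pair is faithful because inspected entries are kept. If the right side is positive, the pair is faithful by induction on $j$. Indeed, the replay of epoch $j$ sees only unerased entries of earlier rows, which are correct. So it is the real execution, and $\chi(\pi_j\mid F_j)>0$ gives the agreement in row $j$.

For a faithful pair, the left side of~\eqref{eq:factor} is a product of keep and erase probabilities over the uninspected positions. The product $\prod_j\chi(\pi_j\mid F_j)$ is the same product over all positions. Each inspected position contributes an extra factor $p$ or $1-\eta$, which is cancelled by the one epoch that inspects it. This proves~\eqref{eq:factor}.

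The prior on $Y$ and the likelihood are both products, which gives (i). Replaying epoch $j$ gives (ii).

\myparagraph{The information bound}
Let $\gamma=2^{-w}$. Let $F^*$ be a random footprint in which each address independently holds a uniform word with probability $\gamma$, and $\bot$ otherwise. Put
\[
\psi(\pi_j)=\E\,\chi(\pi_j\mid F^*),\qquad Q(\pi\mid y_{-j})=\psi(\pi_j)\prod_{i\ne j}\phi_i(y_i,\pi).
\]
We check that $Q$ has mass at most $1$. Fix $F^*$, and replace epoch $j$ by one that writes $F^*$ without inspecting anything. If the modified execution halts, the proof of~\eqref{eq:factor} shows that $\chi(\pi_j\mid F^*)\prod_{i\ne j}\phi_i(y_i,\pi)$ is the distribution of its table $P$. If it does not halt, this expression is zero for all $\pi$. Now average over $F^*$.

By Lemma~\ref{lem:var} and~\eqref{eq:factor},
\[
I(Y_j;P)\le \E\lg\frac{\chi(P_j\mid F_j)}{\psi(P_j)}+\E\Bigl[a\lg\frac1p+e\lg\frac1{1-\eta}\Bigr].
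\]
For each address that it probes, epoch $j$ inspects at most one word and at most $L$ copies of $\bot$. Since $(1-\eta)^{-L}<4$, the second term is at most $m_j(\lg w+2)$.

The ratio $\chi/\psi$ is a product over addresses. Under $\psi$, each word has probability $2^{-2w}p$, the symbol $\bot$ has probability $(1-\gamma)(1-\eta)$, and $?$ has probability at least $(1-\gamma)\eta$. So an address contributes
\begin{itemize}[leftmargin=*]
\item $2^{2w}$ if it was probed and its entry is kept,
\item at most $(L+1)/(1-\gamma)$ if it was probed and its entry is erased, and
\item at most $1/(1-\gamma)$ if it was not probed.
\end{itemize}
The expected number of addresses of the first kind is at most $pm_j+r_j$, and $(1-\gamma)^{-2^w}\le4$. Hence the first term is at most $2m_j+2wr_j+m_j\lg(L+1)+2$. Adding the two bounds gives (iii).
\end{proof}

\myparagraph{From queries to protocols}
In a \defn{broadcast protocol}, player $j$ holds $Y_j$. In each round, all players simultaneously broadcast messages. A message is determined by its sender's input and the transcript of the earlier rounds, and its length is determined by that transcript alone.

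Both of our hard instances have $G$ special vertices called \defn{hubs}, and a query vertex $v$ that is connected to exactly one hub.

\begin{lemma}\label{lem:sim}
Let $L\le n^{\delta/10}$. Suppose that queries take $t$ rounds, $n^{1-\eps}$ probes and error probability $n^{-\eps}$. Suppose that the players know the random string, the starting memory, $P$ and $v$. Then there is a $t$-round broadcast protocol with at most $n^{1-6\delta}$ bits whose transcript identifies the hub of $v$ with overall probability at least $4/5$.
\end{lemma}

\begin{proof}
For each hub, simulate the query that asks whether $v$ is connected to it. Run these $G$ queries side by side, each on its own copy of the final memory. Stop a query with the answer ``no'' if it is about to exceed $t$ rounds or $n^{1-\eps}$ probes.

When a query probes $x$, each player $j$ broadcasts $F_j(x)$. The content of $x$ is the word from the latest epoch that has one, or else its starting content. Everyone can track the query's own writes. The total length is at most $LGn^{1-13\delta}(w+1)\le n^{1-6\delta}$.

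Output the first hub whose query says ``yes''. This is correct if the query for the true hub is not stopped and no query errs. That has probability at least $9/10-Gn^{-\eps}\ge4/5$.
\end{proof}

\section{Pointer Jumping with Little Entropy}\label{sec:jump}

Consider the following game with $L\le n^{\delta/10}$ players. The inputs $Y_1,\dots,Y_L$ are independent, with arbitrary distributions. Input $Y_j$ determines a permutation $\sigma_j$ of $[R_j]$, where
\[
n\ge R_1\ge\dots\ge R_L\ge n^{1-\delta}.
\]
For $j<L$ there is a fixed map $g_j:[R_j]\to[R_{j+1}]$ under which every element has $R_j/R_{j+1}$ preimages. The start $u_1\in[R_1]$ is uniform, public, and independent of the inputs. Put
\[
x_j=\sigma_j(u_j),\qquad u_{j+1}=g_j(x_j).
\]
The players run a $t$-round broadcast protocol with at most $n^{1-6\delta}$ bits. The transcript then determines a list of at most $n^{1-6\delta}$ elements of $[R_L]$. The players \defn{succeed} if $x_L$ is on the list.

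\begin{lemma}\label{lem:jump}
Let $D_j=\lg(R_j!)-H(\sigma_j)$. Then
\[
L\cdot\Pr[\text{success}]\le t+\sum_{j=1}^L\frac{2D_j}{\delta R_j\lg n}+n^{-\delta/2}.
\]
\end{lemma}

\begin{proof}
We may assume $t<L$. Let $\Pi_s$ consist of $u_1$ and the messages of the first $s$ rounds. A transcript constrains each input separately, by requiring that player to send the recorded messages. So the inputs are independent given $\Pi_s$. Moreover, the distribution of $Y_j$ given $\Pi_{s+1}$ depends only on $\Pi_s$ and on player $j$'s own message in round $s+1$.

\myparagraph{Good players}
For $u\in[R_j]$, let $\rho_j(u)$ be the conditional probability of the actual value of $\sigma_j(u)$, given $\sigma_j(1),\dots,\sigma_j(u-1)$. Call player $j$ \defn{good} if $\rho_j(u_j)\le n^{-1+3\delta}$, and \defn{bad} otherwise. This event does not involve the protocol.

Let $\lambda_u=(R_j-u+1)\rho_j(u)$. This is the likelihood ratio against a uniform unused value, and $\sum_u\E\lg\lambda_u=D_j$ by the chain rule. All but an $n^{-\delta}$ fraction of the $u$ satisfy $R_j-u+1\ge n^{1-2\delta}$. For these $u$, the inequality $\rho_j(u)>n^{-1+3\delta}$ implies $\lambda_u\ge n^\delta$. For every fixing of the inputs, $u_j$ is uniform. So Lemma~\ref{lem:ratio}(b) gives
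\begin{equation}\label{eq:bad}
\Pr[j\text{ is bad}]\le n^{-\delta}+\frac{2D_j}{\delta R_j\lg n}.
\end{equation}

\myparagraph{Exposed players}
Let $\theta=n^{-1+4\delta}$. Let $q_{j,s}$ be the conditional probability of the actual value of $x_j$, given $\Pi_s$ and $Y_{-j}$. Say that $j$ is \defn{exposed at time $s$} if $q_{j,s}>\theta$. We show that, for all $i<j$ and $0\le s<t$ where they appear, each of the following events has probability at most $9n^{-\delta}$.
\begin{enumerate}[label=(E\arabic*)]
\item The players succeed, but $j$ is not exposed at time $t$.
\item Player $j$ is good and exposed at time $s+1$, but $i$ is not exposed at time $s$.
\item Player $j$ is good and exposed at time $0$.
\end{enumerate}

For (E1), fix $\Pi_t$ and $Y_{-j}$. The list is now fixed, and $x_L$ is a function of $x_j$ that is at most $n^\delta$-to-one. So at most $n^{1-5\delta}$ values of $x_j$ lead to success. Those with conditional probability at most $\theta$ have total probability at most $n^{-\delta}$.

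For (E2), define $\rho'(u)$ like $\rho_j(u)$, but conditioning on $\Pi_{s+1}$ as well. Let
\[
S=\{u\in[R_j]:\rho'(u)\ge 8\rho_j(u)\}.
\]
By Lemma~\ref{lem:ratio}(b) and the chain rule,
\[
\E|S|\le\sum_u\E\lg\frac{\rho'(u)}{\rho_j(u)}=I(\sigma_j;\Pi_{s+1})\le H(\Pi_{s+1}\mid u_1)\le n^{1-6\delta}.
\]
By the first paragraph of the proof, $S$ is determined by $\Pi_s$ and $Y_j$. In particular, it does not depend on what player $i$ says in round $s+1$. So fixing $\Pi_s$ and $Y_{-i}$ fixes $S$. It also makes $u_j$ a function of $x_i$ that is at most $n^\delta$-to-one. Therefore
\[
\Pr[u_j\in S\text{ and $i$ is not exposed at time }s]\le n^\delta\theta\,\E|S|\le n^{-\delta}.
\]

In the remaining part of (E2), we have $u_j\notin S$, and $j$ is good and exposed at time $s+1$. Then
\[
\rho'(u_j)<8n^{-1+3\delta}<8n^{-\delta}q_{j,s+1}.
\]
Fix $\Pi_{s+1}$ and $Y_{-j}$. This fixes $u_j$, and $\sigma_j$ has its distribution given $\Pi_{s+1}$ alone. Now $\rho'(u_j)$ and $q_{j,s+1}$ are the probabilities of the same value $\sigma_j(u_j)$, with and without conditioning on the preceding values of $\sigma_j$. By Lemma~\ref{lem:ratio}(a), the displayed inequality has probability at most $8n^{-\delta}$. This proves the bound for (E2).

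The last paragraph also proves the bound for (E3), with $\Pi_0$ in place of $\Pi_{s+1}$ and $\rho'=\rho_j$.

\myparagraph{Counting rounds}
Suppose that the players succeed and that none of these events occurs. We claim that at most $t$ players are good. Otherwise, take good players $j_0<\dots<j_t$. By (E1), player $j_t$ is exposed at time $t$. Applying (E2) repeatedly, each $j_s$ is exposed at time $s$. For $s=0$ this contradicts (E3).

There are at most $3L^3$ events, so
\[
L\cdot\Pr[\text{success}]\le t+\E[\text{number of bad players}]+27L^4n^{-\delta}.
\]
The lemma follows from~\eqref{eq:bad} and $L\le n^{\delta/10}$.
\end{proof}

The inequality in Lemma~\ref{lem:jump} is linear, so it can be averaged over public information. We use it in the following form.

\begin{corollary}\label{cor:jump}
Suppose that every value of a public random variable gives an instance of the game, with the same $L$, $t$ and $R_j$. If the overall success probability is at least $4/5$, and
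\begin{equation}\label{eq:goal}
\frac1L\sum_{j=1}^L\frac{\E D_j}{R_j}\le\frac{\delta}{10}\lg n,
\end{equation}
then $t\ge L/2$.
\end{corollary}

\begin{proof}
Averaging gives $4L/5\le t+L/5+n^{-\delta/2}$.
\end{proof}

\section{A Lower Bound for Union-Find}\label{sec:uf}

We use the random forest of Fredman and Saks~\cite{FS89}, with hubs as in~\cite{PT11}.

\begin{proof}[Proof of Theorem~\ref{thm:uf}]
Let $B=\lceil KU\rceil$ for a large constant $K$, and put
\[
L=\lfloor(\delta/2)\log_B n\rfloor,\qquad R_L=\lfloor n/(4B^{L-1})\rfloor,\qquad R_j=B^{L-j}R_L.
\]
Then $R_L\ge n^{1-\delta}$ and $\sum_jR_j\le n/2$. Layer $j$ consists of the elements $(j,u)$ for $u\in[R_j]$. There are also $G$ hubs. Assign the numbers in $[R_L]$ evenly to the hubs, so that each hub gets at most $n^{1-6\delta}$ of them.

The input of epoch $j$ is a uniform permutation $\sigma_j$ of $[R_j]$. If $j<L$, the epoch performs
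\[
\textsc{Union}\bigl((j,u),\,(j+1,\lceil\sigma_j(u)/B\rceil)\bigr)\qquad\text{for }u=1,\dots,R_j.
\]
Epoch $L$ unites each $(L,u)$ with the hub assigned to $\sigma_L(u)$, which remains the leader. Both arguments of every union are leaders. The query vertex is $v=(1,u_1)$ for a uniform $u_1$.

Fix the random string of the data structure, apply Lemma~\ref{lem:decouple}, and fix $P$. The protocol of Lemma~\ref{lem:sim} now plays the game of Section~\ref{sec:jump} with $g_j(x)=\lceil x/B\rceil$. Its list consists of the numbers assigned to the hub that it outputs.

The average of $D_j$ over $P$ is $I(\sigma_j;P)$. Averaging over the random string as well, we have $\E m_j\le UR_j$ and $\E r_j\le U\sum_{i>j}R_i\le2UR_j/B$. By Lemma~\ref{lem:decouple}(iii),
\[
\frac{\E D_j}{R_j}\le U\bigl(\lg(w(L+1))+4\bigr)+\frac{4w}{K}+1=O(c+1/K)\cdot\lg n .
\]
So~\eqref{eq:goal} holds when $c$ is small and $K$ is large. Corollary~\ref{cor:jump} gives $t\ge L/2=\Omega(\lg n/\lg(2+U))$.
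\end{proof}

\section{A Lower Bound for Batches}\label{sec:batch}

We now prove Theorem~\ref{thm:batch}. An amortized structure could defeat the previous instance by saving its work for the small epochs. We prevent this by using a long sequence of similar steps and choosing the epochs afterwards. Since $t\ge1$, we may assume that $\Lambda$ exceeds a large constant.

\subsection{The Hard Sequence}

\myparagraph{The graph}
Let $R$ be the least multiple of $k$ that is at least $n^{1-\delta}$. Let $C$ be the largest power of two that is at most $n/(4R)$. Then $C\ge\min(n/k,n^\delta)/16$, and so
\[
\lg(C/2)\ge\delta\Lambda/2 .
\]
The graph has $G$ hubs and the vertices $(z,u)$ for $0\le z\le C$ and $u\in[R]$. For $0\le z<C$, \defn{column} $z$ is a perfect matching between the vertices $(z,\cdot)$ and $(z+1,\cdot)$. We view it as a permutation of $[R]$. Each vertex $(C,u)$ is joined to one hub, and each hub has at most $n^{1-6\delta}$ neighbors. The graph is a forest at all times.

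\myparagraph{The updates}
First insert the hub edges and an identity matching in every column. Then perform steps $\tau=1,\dots,2C$. Step $\tau$ deletes the matching in column $\mathrm{rev}(\tau\bmod C)$ and inserts a fresh uniform one. Here $\mathrm{rev}$ reverses the $\lg C$ bits of its argument. Since $k$ divides $R$, all updates can be issued in batches of exactly $k$ edges. There are at most $6CR$ edge updates, so the whole run takes at most $6CRU$ probes in expectation.

Let $\ell\le C$ be a power of two. Bit reversal ensures that any $\ell$ consecutive steps rewrite exactly one column in each aligned block of $C/\ell$ columns.

\myparagraph{The query}
Choose $T\in\{C+1,\dots,2C\}$, $z_0\in\{0,\dots,C/2-1\}$ and $u_0\in[R]$ uniformly and independently. Stop after step $T$, and let $v=(z_0,u_0)$.

\myparagraph{The epochs}
We use two powers of two, $B$ and $M$, and a large constant $K$.
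\begin{itemize}[leftmargin=*]
\item For part (a), let $M=1$, and let $B$ be the least power of two that is at least $K^2(2+U/\Lambda)^2$.
\item For part (b), let $B=2$ and $M=2^{\lfloor c\Lambda/U\rfloor}$.
\end{itemize}
Let $h=\lfloor\log_B(C/(2M))\rfloor$. For small $c$ we have $\lg(C/(2M))\ge\delta\Lambda/4$. If $h=0$, then we are in part (a) with $\Lambda=O(\lg B)$, and there is nothing to prove. So we may assume that
\begin{equation}\label{eq:h}
h\ge\frac{\delta\Lambda}{8\lg B}.
\end{equation}

Going backwards from step $T$, form $M$ epochs of $B$ steps each, then $M$ epochs of $B^2$ steps each, and so on up to $B^h$. There are $L=Mh$ epochs, and $L\le n^{\delta/10}$ for small $c$. Number them chronologically, and let $\ell_j$ be the number of steps in epoch $j$.

The epochs contain at most $2MB^h\le C$ steps, so they rewrite distinct columns. In particular, every matching that they delete was inserted before epoch $1$. Fix $T$, the random string, and all matchings inserted before epoch $1$. The updates of epoch $j$ are then determined by the tuple $Y_j$ of its $\ell_j$ new matchings, and these tuples are independent. Let $P$ be given by Lemma~\ref{lem:decouple}.

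\subsection{Cost Bounds}

In the next lemma, expectations are also over everything that we just fixed.

\begin{lemma}\label{lem:cost}
We have $\E m_j\le6\ell_jRU$ for every $j$. Moreover, the quantity
\[
\bar r=\frac1L\sum_{j=1}^L\frac{\E r_j}{\ell_jR}
\]
is at most $288/(\delta K)$ in part (a), and at most $192c/\delta$ in part (b).
\end{lemma}

\begin{proof}
A given step lies in epoch $j$ for at most $\ell_j$ of the $C$ values of $T$. This gives the bound on $\E m_j$.

Now consider the pairs of consecutive probes to the same address in the full run of $2C$ steps. Their expected number is at most $6CRU$. Each address counted by $r_j$ yields a pair whose first probe is in epoch $j$ and whose second probe is in a later epoch.

Fix a pair whose probes are $d\ge1$ steps apart. Let $s_j$ be the total number of steps in the epochs after $j$. The pair can count for epoch $j$ only if $d<\ell_j+s_j\le2M\ell_j$. In that case it counts for at most $\min(d,\ell_j,s_j)$ values of $T$. Hence
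\[
\bar r\le\frac{6U}{L}\max_d A(d),\qquad\text{where}\quad A(d)=\sum_{j:\ \ell_j>d/(2M)}\frac{\min(d,\ell_j,s_j)}{\ell_j}.
\]

In part (a), $s_j\le2\ell_j/B$. At most one epoch has $d/2<\ell_j\le Bd/2$, and it contributes at most $2/B$. The longer epochs contribute at most $\sum d/\ell_j\le4/B$. Using~\eqref{eq:h} and $\lg B\le\sqrt B$,
\[
\bar r\le\frac{36U}{Bh}\le\frac{288\,U}{\delta\Lambda\sqrt B}\le\frac{288}{\delta K}.
\]

In part (b), at most $M\lg(2M)$ epochs have $d/(2M)<\ell_j\le d$, and each contributes at most $1$. The longer epochs contribute at most $2M$ in total. Since $U\le c\Lambda$ and $U\lg M\le c\Lambda$,
\[
\bar r\le\frac{6U(\lg M+3)}{h}\le\frac{192c}{\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:batch}]
Let $z_j$ be the leftmost column of epoch $j$ with $z_j\ge z_0$. It exists because $\ell_j\ge2$ and $z_0<C/2$. Epoch $j$ has a column in every aligned block of $C/\ell_j$ columns, so at most $2C/\ell_j$ values of $z_0$ lead to the same $z_j$. Thus, for each column $z$ of epoch $j$,
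\begin{equation}\label{eq:spread}
\Pr_{z_0}[z_j=z]\le4/\ell_j.
\end{equation}

Make $P$ and $z_0$ public. Also, for every $j$, make public the matchings of epoch $j$ that lie to the right of $z_j$. Each of these is a function of one player's input, so the inputs remain independent.

The path from $v$ to its hub crosses the columns $z_0,\dots,C-1$. All of them are now public except for $z_1,\dots,z_L$, one for each player. Order the players by the positions of these columns. The protocol of Lemma~\ref{lem:sim} then plays the game of Section~\ref{sec:jump} with all $R_j=R$. The maps $g_j$ are products of public matchings. The start of the game is a public bijection applied to $u_0$, so it is uniform. The row in which the path ends is a public bijection applied to $x_L$, so a hub determines a list of at most $n^{1-6\delta}$ candidates.

It remains to check~\eqref{eq:goal}, which does not depend on the order of the players. Write $D_j$ for the entropy loss of the player of epoch $j$. For a column $z$ of that epoch, let
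\[
d_z=\lg(R!)-H\bigl(\text{matching in column }z\bigm|P,\ \text{matchings of epoch $j$ to the right of }z\bigr).
\]
Each $d_z$ is nonnegative, and $\sum_zd_z=I(Y_j;P)$ by the chain rule. Given $P$, the matchings revealed by other players are independent of $Y_j$. Also, $z_0$ is independent of $Y$ and $P$. So by~\eqref{eq:spread}, the average of $D_j$ is
\[
\sum_z\Pr[z_j=z]\,d_z\le\frac{4}{\ell_j}\,I(Y_j;P).
\]
Now average over $T$, the random string and the earlier matchings. Lemmas~\ref{lem:decouple}(iii) and~\ref{lem:cost} give
\[
\frac1L\sum_{j=1}^L\frac{\E D_j}{R}\le24U\bigl(\lg(w(L+1))+4\bigr)+8w\bar r+1 .
\]
We have $\lg(w(L+1))\le\lg M+O(\lg\lg n)$ and $U\lg M\le c\Lambda$. So the right side is $O(c+1/K)\cdot\lg n$, and~\eqref{eq:goal} holds when $c$ is small and $K$ is large.

Corollary~\ref{cor:jump} and~\eqref{eq:h} give
\[
t\ge\frac{Mh}{2}\ge\frac{\delta M\Lambda}{16\lg B}.
\]
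In part (a), $\lg B=O(\lg(2+U/\Lambda))$. In part (b), $\lg B=1$ and $M\ge2^{c\Lambda/U}/2$. Both claims follow for small enough $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), suppose that $U\le A\Lambda$ for a constant $A\ge1$. Choose $k$ so that $\Lambda$ is about $(c/2A)\lg n/\lg\lg n$. Theorem~\ref{thm:batch}(a) then gives $t=\Omega(\Lambda)$.

For (b), the claim is immediate if $U>c\lg n/\lg\lg n$ or $U>c\Lambda$. Otherwise Theorem~\ref{thm:batch}(b) applies, and polylogarithmic $t$ forces $\Lambda/U=O(\lg\lg n)$.
\end{proof}

\subsection{A Matching Upper Bound}

Storing Euler tours in B-trees is a standard way to speed up queries~\cite{HK99,PD06}. Appendix~\ref{sec:ds} gives its routine extension to batches.

\begin{theorem}\label{thm:upper}
Let $w$ be a sufficiently large multiple of $\lg n$, and let $U$ be at least a sufficiently large multiple of $\Lambda$. There is a deterministic cell-probe structure for forests that processes batches of $k$ updates with at most $U$ probes per edge. It answers a query in $O(1+\Lambda/\lg(2+U/\Lambda))$ rounds of $O(1)$ probes each.
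\end{theorem}

\section{Related Work}

\myparagraph{Lower Bounds for Connectivity}
Fredman and Saks~\cite{FS89} introduced the chronogram method and applied it to union-find. Alstrup, Ben-Amram and Rauhe~\cite{ABR99} made the trade-off tight, and Kaplan, Shafrir and Tarjan~\cite{KST02} extended it to Boolean queries. P\u{a}tra\c{s}cu and Demaine~\cite{PD06} proved a trade-off with two branches for fully dynamic forests. Theorem~\ref{thm:batch} has the same two branches, with $\Lambda$ in place of $\lg n$ and rounds in place of probes. The earlier bounds count probes, and they allow larger update times than ours do.

The closest work is by P\u{a}tra\c{s}cu and Thorup~\cite{PT11}. They show that single updates in $o(\lg n)$ time force $n^{1-o(1)}$ query time. That conclusion fails for unions of leaders and for large batches, where fast updates and fast queries coexist. Those are the cases that we treat.

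\myparagraph{Techniques}
Our hard instances come from~\cite{FS89,PD06,PT11}, including the hubs and the bit-reversal order. So does the idea of charging a probe to the time since its cell was last touched. Simulating two time intervals by two players, with a certificate for the cells that they do not share, appears in~\cite{PD06,PT11}. Publishing a random subset of the cells is the cell-sampling method~\cite{PTW10,Larsen12}. Advancing by one pointer per round follows Nisan and Wigderson~\cite{NW93}. To our knowledge, the new ingredient is Lemma~\ref{lem:decouple}, which separates many epochs at once and bounds the information revealed about each.

\myparagraph{Limited Adaptivity}
Rounds of parallel probes have been studied for static problems~\cite{LPY16}. For dynamic problems, polynomial lower bounds are known for non-adaptive structures~\cite{BL15}, and for semi-adaptive structures for the multiphase problem~\cite{KW20,DL20}. These results concern problems that are believed to be hard even with full adaptivity. We are not aware of an earlier lower bound on the number of rounds for union-find or undirected dynamic connectivity.

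\myparagraph{Parallel Dynamic Algorithms}
Dhulipala et al.~\cite{DDKPSS20} show that connectivity is P-complete for \emph{adaptive} batches, in which updates depend on the answers to earlier queries. The parity bound of Beame and H{\aa}stad~\cite{BH89} limits the depth of processing a large batch on a PRAM. Neither result bounds the depth of one query to a structure that has already been built.

\section{Discussion}

We have shown that, when updates take at most $c\lg n/\lg\lg n$ probes, parallelism does not asymptotically speed up union-find queries. The same holds for batch-dynamic forests in the range where Theorem~\ref{thm:upper} applies.

The main open problem is to remove the restriction on $U$. Does polylogarithmic work always force query depth $\Omega(\lg n/\lg\lg n)$? Our proof needs the restriction because an update carries $O(\lg n)$ bits, while decoupling costs $\Theta(\lg\lg n)$ bits per probe. Part of this cost certifies that a cell was \emph{not} overwritten. Even at one bit per probe, the argument would stop at a small multiple of $\lg n$. So single updates in $O(\lg n)$ time seem to need a new idea.

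Two smaller questions remain. We use polynomially small error in order to run many queries at once, and we do not know whether the same bounds hold for constant error. Also, our upper bound is for forests. It would be interesting to know whether general graphs attain the same trade-off for every batch size.

\appendix

\section{Data Structures}\label{sec:ds}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix an integer $B\ge2$, and let $h=1+\lceil\log_B(n/k)\rceil$. Store the Euler tour of each tree at the leaves of a $(B,2B)$-tree with parent pointers. There is one leaf for each vertex and two for each edge, and leaves are located by direct addressing. An insertion or deletion is $O(1)$ splits and concatenations. It touches $O(h)$ nodes of height at most $h$, at a cost of $O(B)$ probes each.

There are at most $3n$ leaves, and a node of height $i\ge1$ has at least $2B^{i-1}$ leaves below it. So only $O(k)$ nodes have height $h$ or more. Keep these in a reserved region of $O(kB)$ cells. A batch reads this region once, performs its $k$ updates, and writes the region back. When writing it back, it stores in each of these nodes the address of its root. The batch costs $O(kBh)$ probes.

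A query climbs from the leaves of its two vertices. Each climb stops at a root or at height $h$, and so learns the root of its tree. This takes $O(h)$ rounds of $O(1)$ probes. Since $h=O(\Lambda)$, we may take $B=\Theta(U/\Lambda)$.
\end{proof}

\section{Additional Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
We have $\E[1/\lambda]\le1$, so Markov's inequality gives (a). For (b), let
\[
f(\lambda)=\lg\lambda-(1-1/\lambda)\lg e.
\]
Then $f\ge0$ and $\E f(\lambda)\le\E\lg\lambda$. If $\lambda\ge K\ge8$, then $f(\lambda)\ge\lg K-\lg e\ge(\lg K)/2$. Apply Markov's inequality to $f(\lambda)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
By independence,
\[
I(Y_j;P)\le I(Y_j;P,Y_{-j})=I(Y_j;P\mid Y_{-j})=\E\lg\frac{\Pr[P\mid Y]}{\Pr[P\mid Y_{-j}]}.
\]
The claimed bound exceeds the last expression by $\E\lg\bigl(\Pr[P\mid Y_{-j}]/Q(P\mid Y_{-j})\bigr)$. This is nonnegative by Jensen's inequality, because $Q$ has mass at most $1$.
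\end{proof}

\end{document}
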